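# Algebraic excitation localization at any disorder in chirally coupled quantum emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of chirally coupled emitters with position disorder have suggested a dynamical transition from delocalization to exponential localization of a single excitation. We prove that a long array has no disorder threshold. The excitation is localized at every nonzero disorder strength and every spacing, unless the coupling is unidirectional. The localization is algebraic rather than exponential. The mean population beyond distance $\ell$ is at most of order $\ell^{-1/2}$, uniformly in time and array size, and its time average attains this order. An array of $N$ emitters radiates at most a fraction of order $\sqrt{\ln t/N}$ by time $t$. For fully random phases we also obtain the stored population at exponentially long times in closed form.

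*Introduction.* Arbitrarily weak disorder usually localizes waves in one dimension [1–3]. It is not obvious that emitters coupled through a waveguide obey this rule. Their interaction has infinite range, the array radiates from its ends, and chiral coupling [4] weakens backscattering.

Jen [5] simulated a central excitation in such an array with $N=51$. He found a boundary between delocalized and exponentially localized dynamics, and noted that it moves to weaker disorder as $N$ grows. Jen and You [6] later described it as a crossover. Localization lengths at fixed frequency were studied in Refs. [7,8]. For reciprocal coupling, Tian and Lü [9] found by numerical finite-size scaling that subradiant states localize, with a critical disorder consistent with zero. Dynamical localization has been proved for a different, lattice model of a photon and atoms [10]. To our knowledge, no theorem controls the dynamics of the chiral array.

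The obstacle is that the excited emitter has spectral weight at all detunings $E$. The weight falls as $dE/E^2$ while the localization length grows as $E^2$, so estimates on compact energy intervals [3,11] cannot determine the profile. These two scalings suggest a population of order $\ell^{-1/2}$ beyond distance $\ell$. Similar heuristic arguments predict algebraic tails for matter waves [12] and for the random-dimer model [13].

Here we prove this law, with matching bounds, for every nonzero disorder strength. We extend the operator method of Kunz and Souillard [3] with estimates that remain sharp as $|E|\to\infty$, and we control the interference between different energies at all times.

*Model.* We use the single-excitation equation of Ref. [5]. There are $N=2M+1$ emitters, labeled $-M\le n\le M$, with phases $\phi_n=n\xi+W_n$. The $W_n$ are independent and uniform on $[-\pi\bar w,\pi\bar w]$. We choose units in which the right and left decay rates are $\gamma_{R,L}=1\pm D$, where $D$ is the directionality, and set $\kappa=\sqrt{1-D^2}$. The amplitudes obey

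$$\dot a_n=-a_n-\gamma_R\sum_{m<n}e^{-i(\phi_n-\phi_m)}a_m-\gamma_L\sum_{m>n}e^{-i(\phi_m-\phi_n)}a_m,\tag{1}$$

with $a_n(0)=\delta_{n0}$. Let $P_n=|a_n|^2$, $P=\sum_nP_n$ and $P_{>\ell}=\sum_{|n|>\ell}P_n$. Brackets $\langle\cdot\rangle$ denote the disorder average.

Throughout, $|D|<1$, $0<\bar w\le1$, and $\xi$ is arbitrary. Positive constants $c,C$ depend only on these three parameters and may change from line to line. Integrals over the unit circle use normalized measure.

*Phase boundary.* Our main result is the following.

**Theorem 1.** For all $N$, all $t\ge0$ and all integers $\ell\ge1$,

$$\Big\langle\sup_{t\ge0}P_{>\ell}(t)\Big\rangle\le\frac{C}{\sqrt\ell},\tag{2}$$

$$\langle1-P(t)\rangle\le C\sqrt{\frac{\ln(2+t)}{N}}.\tag{3}$$

If $T\ge C$ and $N\ge C\ell\ln T$, then also

$$\frac1T\int_0^T\langle P_{>\ell}(t)\rangle\,dt\ge\frac{c}{\sqrt\ell}.\tag{4}$$

By Eqs. (2) and (3), for large $N$ half of the mean population stays within an $N$-independent distance of the center until $t=e^{cN}$. Equation (2) then confines the maximum of $\langle P_n(t)\rangle$ to a bounded region as well. This meets the localization criterion of Ref. [5]. As $N\to\infty$, the delocalized region found there therefore shrinks onto the lines $\bar w=0$ and $|D|=1$.

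Equation (4) excludes an exponential profile, even at the strongest disorder. Together with Eq. (2), it shows that the time-averaged population in a shell $\ell<|n|\le B\ell$ is of order $\ell^{-1/2}$ for a large fixed $B$. In this sense the profile decays as $|n|^{-3/2}$.

For fully random phases the eventual decay can be computed exactly.

**Theorem 2.** If $\bar w=1/2$ or $1$, then for every $\tau>0$,

$$\lim_{N\to\infty}\langle P(e^{\tau N})\rangle=\frac2\pi\arccos\min\left\{1,\sqrt{\frac{1-e^{-2\tau}}{1-D^2}}\right\}.\tag{5}$$

For $D\neq0$ the storage time is thus $|D|^{-N}$ to exponential accuracy. At small $\tau$ the emitted fraction is approximately $2\sqrt{2\tau}/(\pi\kappa)$, which has the form of the bound (3).

*Mode expansion.* Attach fields $\Phi_n=(R_n,L_n)$ to the bond on the right of emitter $n$. The outer bonds are $M$ and $M'=-M-1$. Equation (1) is equivalent to

$$\begin{aligned}R_n&=R_{n-1}+\sqrt{\gamma_R}\,e^{i\phi_n}a_n,\qquad L_{n-1}=L_n+\sqrt{\gamma_L}\,e^{-i\phi_n}a_n,\\ \dot a_n&=-a_n-\Gamma_n(R_{n-1},L_n),\end{aligned}\tag{6}$$

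with $R_{M'}=L_M=0$ and $\Gamma_n(R,L)=\sqrt{\gamma_R}e^{-i\phi_n}R+\sqrt{\gamma_L}e^{i\phi_n}L$. Any two solutions of Eq. (6), whatever their boundary values, satisfy

$$\frac{d}{dt}(\bar a_n\tilde a_n)=J_{n-1}-J_n,\qquad J_n=\bar R_n\tilde R_n-\bar L_n\tilde L_n.\tag{7}$$

The reflection $n\to-n$, $W_n\to-W_{-n}$, $R\leftrightarrow L$ preserves the disorder law and reverses $D$.

For a solution $a=e^{st}u$, Eq. (6) gives

$$(s+D)u_n=-\Gamma_n(\Phi_{n-1}),\qquad(s-D)u_n=-\Gamma_n(\Phi_n).\tag{8}$$

Hence $\Phi_n=\mathsf T_n\Phi_{n-1}$, where

$$\mathsf T_n^{\pm1}=\frac{s\mp\sigma_z\mathsf K_n}{s\pm D},\qquad\mathsf K_n=\begin{pmatrix}1&\kappa e^{2i\phi_n}\\\kappa e^{-2i\phi_n}&1\end{pmatrix}.$$

We next average over boundary conditions, a standard device in spectral theory [14]. Impose mirrors $R_{M'}=\alpha L_{M'}$ and $L_M=\beta R_M$, with $|\alpha|,|\beta|\le1$ and $\alpha\beta\ne1$. The fields are then linear in $a$ and analytic in $\alpha,\beta$. By Eq. (7), the propagator is a contraction, and it is unitary when $|\alpha|=|\beta|=1$. By the mean value property, the open propagator ($\alpha=\beta=0$) is the average of these unitary ones.

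Write $\int d\omega$ for the average over unimodular $\alpha,\beta$ combined with the sum over normalized eigenvectors $u$, with $s=-iE$. We call each $\omega$ a mode. Modes carry no flux, so $|R_n|=|L_n|\equiv A_n$, and Eq. (6) gives

$$|u_n|\le\sqrt2\,(A_{n-1}+A_n)/\sqrt{1+E^2}.\tag{9}$$

For a set $G$ of modes, or of energies, define

$$b^G(t)=\int_Gd\omega\,e^{-iEt}\bar u_0\,u,\qquad\mu_n(G)=\int_Gd\omega\,|u_n|^2,\qquad\nu_n(G)=\int_Gd\omega\,A_n^2.$$

Taking all modes gives $a(t)$. Each $\mu_n$ is a probability measure, and convexity gives $\|b^G(t)\|^2\le\mu_0(G)$.

The transfer matrix is singular at real energy only if $D=E=0$. In that case Eq. (6) forces $R_n=-e^{2i\phi_n}L_n$ and $R_{n-1}=-e^{2i\phi_n}L_{n-1}$. Almost surely there is no such mode.

At all other energies, $(E,\alpha)$ determines $u$ up to scale, and hence $\beta=L_M/R_M$. Summing Eq. (7) for two nearby energies gives $|d\arg\beta/dE|=\|u\|^2/A_M^2$. Therefore, for any $F$ that scales as $\|u\|^2$,

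$$\int d\omega\,F=\int\frac{dE}{2\pi}\int d\alpha\,\frac{F}{A_M^2}.\tag{10}$$

The unimodular ratio $z_n=R_n/L_n$ starts from $z_{M'}=\alpha$ and obeys $z_n=g_n(z_{n-1})$, where

$$g_n(z)=\epsilon\,\frac{z+v_n}{1+\bar v_nz},\qquad v_n=\frac{\kappa e^{2i\phi_n}}{1+iE},\qquad\epsilon=\frac{iE+1}{iE-1}.$$

Set $\rho=|v_n|=\kappa/\sqrt{1+E^2}$. The Jacobian of $g_n$ on the circle is

$$g_n'(z_{n-1})=\frac{1-\rho^2}{|1+\bar v_nz_{n-1}|^2}=\frac{A_{n-1}^2}{A_n^2}.\tag{11}$$

*Localization length and mode correlations.* The first estimate bounds the localization length by $C(1+E^2)$. Its prefactor must not grow with $E$ if the tail is to come out sharp.

**Lemma 1.** For all bonds $m,n$ and every energy interval $I$,

$$\Big\langle\int_Id\omega\,A_mA_n\Big\rangle\le C\int_IdE\,e^{-c|m-n|/(1+E^2)}.\tag{12}$$

*Proof.* Define two operators on $L^2$ of the circle,

$$\mathcal U_nf=\langle\sqrt{g_n'}\,f\circ g_n\rangle,\qquad\mathcal S_nf=\langle g_n'\,f\circ g_n\rangle.$$

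Let $h_n^+=\mathcal S_{n+1}\cdots\mathcal S_M1$, and let $h_m^-$ be the density of $z_m$ when $\alpha$ is uniform. For $m\le n$, write $A_mA_n/A_M^2=(A_m/A_n)(A_n/A_M)^2$. By Eqs. (10) and (11) and independence, the left side of Eq. (12) equals

$$\int_I\frac{dE}{2\pi}\,\big(h_m^-,\ \mathcal U_{m+1}\cdots\mathcal U_nh_n^+\big).$$

By reflection, $h^-$ is a function of the type $h^+$ evaluated at $1/z$. It therefore suffices to prove

$$\|\mathcal U_n\|^2\le1-c\rho^2,\qquad\|h_n^+\|\le C.\tag{13}$$

**Step 1: the gap.** Let $\|f\|=1$. The function $f_v=\sqrt{g'}\,f\circ g$ also has unit norm. Put

$$F(v)=\int dz\,z|f_v(z)|^2=\int dy\,|f(\epsilon y)|^2\frac{y-v}{1-\bar vy}.$$

Since $|F(v)-F(\tilde v)|\le2\|f_v-f_{\tilde v}\|$, comparing two independent copies of $v$ gives $\operatorname{Var}F\le4(1-\|\mathcal U_nf\|^2)$.

The fraction differs from $y$ by at most $2\rho$, so $|F-\langle F\rangle|\le4\rho$ whenever $|v|=\rho$. Substitute $v=\rho/\zeta$ and $\bar v=\rho\zeta$. Then $\Psi(\zeta)=\zeta(F-\langle F\rangle)/\rho$ extends analytically to the unit disk, with $|\Psi|\le4$ and $\Psi(0)=-1$.

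The random point $\zeta$ covers an arc of normalized length $p=\min\{1,2\bar w\}$, with density at least $1/(2\bar w)$. Subharmonicity of $\ln|\Psi|$ and concavity of the logarithm give

$$0\le\frac p2\ln\Big(\frac1p\int_{\rm arc}|\Psi|^2\Big)+(1-p)\ln4.$$

Thus $\operatorname{Var}F=\rho^2\langle|\Psi|^2\rangle\ge c\rho^2$, which is the first bound in Eq. (13).

**Step 2: removing the coherent reflection.** Let $|E|\ge E_1$, where the threshold $E_1$ will be enlarged finitely many times. Let $s=-iE$ or $s=1-iE$. We construct Hermitian forms $Q_n(\Phi)=\Phi^\dagger\mathsf B_n\Phi$, uniformly comparable to $|\Phi|^2$, such that for each fixed $\Phi\ne0$,

$$\frac{Q_{n-1}(\mathsf T_n^{-1}\Phi)}{Q_n(\Phi)}=1+X,\qquad|X|\le C\rho,\quad|\langle X\rangle|\le C\rho^2.\tag{14}$$

For bounded $\mathsf B$,

$$(\mathsf T_n^{-1})^\dagger\mathsf B\,\mathsf T_n^{-1}=\mathsf B+\frac iE(\mathsf B\sigma_z\mathsf K_n-\mathsf K_n\sigma_z\mathsf B)+O(E^{-2}).$$

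If $e^{2i\xi}=1$, take $\mathsf B_n=\langle\mathsf K_n\rangle$. This matrix is positive definite and independent of $n$, and the term of order $1/E$ has zero mean. Otherwise take

$$\mathsf B_n=1+\frac iE\sum_{j=-M}^n[\sigma_z,\langle\mathsf K_j\rangle].$$

The sum is geometric in $e^{\pm2i\xi}$ and hence bounded, and $\mathsf B_n-\mathsf B_{n-1}$ equals the mean first-order term up to $O(E^{-2})$. Equation (14) follows in both cases.

**Step 3: $h_n^+$ at large detuning.** We use an argument of Nash type [15]. Let $f\ge0$ and $\int f=1$, properties that $\mathcal S_n$ preserves. Define the equivalent norms $\|f\|_n^2=\int dz\,Q_n(z,1)f(z)^2$.

A change of variables with Eqs. (11) and (14) gives $\langle\|g_n'f\circ g_n\|_{n-1}^2\rangle\le(1+C\rho^2)\|f\|_n^2$. Subtracting the variance and using $g_n'=1+O(\rho)$, we obtain

$$\|\mathcal S_nf\|_{n-1}^2\le(1+C\rho^2)\|f\|_n^2-c\int dz\operatorname{Var}f(g_n(z)).\tag{15}$$

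Write $g_n(e^{ix})=\epsilon e^{i(x+\chi)}$, where

$$\chi=2\arg(1+v_ne^{-ix})=2\rho\sin(\arg v_n-x)+O(\rho^2).$$

This function is $C\rho$-Lipschitz in $x$ and in $W_n$. As $W_n$ varies, it sweeps an interval of length at least $2\delta\rho$, with $\delta=\delta(\bar w)>0$. On that interval its law dominates $c/\rho$ times Lebesgue measure.

The midpoint $\chi_0(x)$ of the interval is also $C\rho$-Lipschitz. Hence $x\mapsto x+\chi_0(x)$ is a bijection of the circle with Jacobian between $1/2$ and $2$. Changing to this variable and using Parseval's identity,

$$\begin{aligned}\int dz\operatorname{Var}f(g_n(z))&\ge\frac c{\rho^2}\int dx\iint_{|y|,|y'|\le\delta\rho}\big|f(e^{i(x+y)})-f(e^{i(x+y')})\big|^2dy\,dy'\\&\ge c\sum_j\min\{1,\rho^2j^2\}\,|\hat f_j|^2.\end{aligned}$$

Since $|\hat f_j|\le1$, the last sum is at least $\rho^2j_0^2(\|f\|^2-2j_0)$ for any positive integer $j_0\le1/\rho$. Fix $j_0$ large, then enlarge $E_1$ so that $\rho\le1/j_0$. Equation (15) becomes

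$$\|\mathcal S_nf\|_{n-1}^2\le(1-\rho^2)\|f\|_n^2+C\rho^2.$$

Iteration from $f=1$ gives $\|h_n^+\|\le C$.

**Step 4: $h_n^+$ for $|E|\le E_1$.** The density of $e^{2i\phi_n}$ is at most $1/\bar w$. On nonnegative functions, $\mathcal S_n$ is therefore bounded by $1/\bar w$ times the same operator with a uniform phase.

Up to a rotation, that operator is convolution with the law of $2\psi$, where $\psi=\arg(1+\rho e^{i\vartheta})$ and $\vartheta$ is uniform. The density of $\psi$ is $\cos\psi/(\pi\sqrt{\rho^2-\sin^2\psi})$, whose $L^{3/2}$ norm is at most $C\rho^{-1/3}$.

By Young's inequality, two steps map any probability density to a function of $L^3$ norm at most $C\rho^{-2/3}$. This is bounded for $|E|\le E_1$. With fewer than two steps, $h_n^+\le1/\bar w$. ∎

*Spectral weights.* We also need to limit the fluctuations of the weight in a unit energy window, and to know the total weight at large detuning.

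**Lemma 2.** For every bond $n$ and $|x|\ge E_1$,

$$\langle\nu_n([x-1,x+1])^3\rangle\le C.\tag{16}$$

For $\Lambda\ge1$,

$$c/\Lambda\le\langle\mu_0(|E|\ge\Lambda)\rangle\le C/\Lambda.\tag{17}$$

*Proof.* Let $r_-=R_n/L_n$ for the solution with $R_{M'}=0$, and let $r_+=L_n/R_n$ for the solution with $L_M=0$. Both are rational in $s$ and vanish at infinity. By Eq. (7), both have modulus below one for $\operatorname{Re}s>0$.

At fixed disorder and real $E$, a uniform $\alpha$ distributes $z_n$ according to the Poisson kernel centered at $r_-$. As a function of $z_n$, the ratio $A_n^2/A_M^2$ is the Poisson kernel centered at $\bar r_+$. Equation (10) therefore gives

$$\nu_n(dE)=\operatorname{Re}\Theta(-iE)\frac{dE}{2\pi},\qquad\Theta=\frac{1+r_-r_+}{1-r_-r_+}.$$

Almost surely $\Theta$ is bounded in the right half plane. The Poisson formula then yields, with $r_\pm$ evaluated at $s=1-ix$,

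$$\frac{1-|r_+|^2}4\le\operatorname{Re}\Theta(1-ix)=2\int\frac{\nu_n(dE)}{1+(E-x)^2}\le\frac4{1-|r_+|^2}.\tag{18}$$

Take the solution with $\Phi_M=(1,0)$ at this $s$, and set $V_n=Q_n(\Phi_n)/J_n$. This is comparable to $1/(1-|r_+|^2)$ and independent of $W_n$. Equation (7) gives $J_{n-1}=J_n+2|u_n|^2$, so

$$V_{n-1}=V_n\frac{1+X}{1+V_nZ},\qquad Z=\frac{2|u_n|^2}{Q_n(\Phi_n)}.$$

Average over $W_n$ alone, with $\rho$ taken at $E=x$. Since $|\langle e^{2iW_n}\rangle|<1$, we have $\langle|\Gamma_n(\Phi)|^2\rangle\ge c|\Phi|^2$. Equation (8) then gives $0\le Z\le C\rho^2$ and $\langle Z\rangle\ge c\rho^2$. Together with Eq. (14), this implies

$$\frac{\langle V_{n-1}^3\rangle}{V_n^3}\le\Big\langle(1+X)^3-\frac{V_nZ}{2(1+V_nZ)}\Big\rangle\le1+C\rho^2-\frac{cV_n\rho^2}{1+CV_n\rho^2}.$$

Fix a large $V_*$ and enlarge $E_1$ so that $V_*\rho^2\le1$. The right side is then at most $1-\rho^2$ whenever $V_n\ge V_*$. For all $V_n$ we thus have $\langle V_{n-1}^3\rangle\le(1-\rho^2)V_n^3+C\rho^2$. Iterating bounds the full average $\langle V_n^3\rangle$ by $C$, and Eq. (18) gives Eq. (16).

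The upper bound in Eq. (17) follows from Eqs. (9) and (12).

For the lower bound, Jensen's inequality shows that the mean of the left side of Eq. (18) is at least $c$. By Eq. (12), $\langle\nu_n\rangle$ has bounded density. There is therefore a fixed $\Delta$ such that $\langle\nu_{-1}(I)\rangle\ge c$ for $I=[x-\Delta,x+\Delta]$ and all large $|x|$.

Now discard the modes with $|\Gamma_0(\Phi_{-1})|<\delta A_{-1}$, where $\delta$ is a small constant. Their mean $\nu_{-1}$ density is

$$\frac1{2\pi}\Big\langle\int dz\,h_{-1}^-(z)\,\mathbf 1_{|\Gamma_0(z,1)|<\delta}\;g_0'(z)\,h_0^+(g_0(z))\Big\rangle.$$

Because $|\Gamma_0(z,1)|^2\ge\kappa|z+e^{2i\phi_0}|^2$, the indicator has mean at most $C\delta$ for each $z$. By Cauchy–Schwarz and Eq. (13), the density is at most $C\sqrt\delta$.

For small $\delta$ the remaining modes still have mean $\nu_{-1}$ mass at least $c$ in $I$. Equation (8) then gives $\langle\mu_0(I)\rangle\ge c/x^2$. Summing over disjoint intervals beyond $\Lambda$ proves Eq. (17). ∎

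*Algebraic tail and emission.* We now prove Theorem 1. For the windows $I_k=[k,k+1)$, define $q_k(n)=\int_{I_k}d\omega\,|u_0|A_n$. Equations (9) and (12) give

$$\langle q_k(n)\rangle\le\frac C{1+|k|}\,e^{-c|n|/(1+k^2)}.\tag{19}$$

Call a window high if $|k|>E_1$, and low otherwise. In a high window, $q_k(n)\le C|k|^{-1}(\nu_{-1}+\nu_0+\nu_n)(I_k)$, so $\langle q_k(n)^3\rangle\le C|k|^{-3}$ by Eq. (16). The inequality $\langle q^2\rangle^2\le\langle q\rangle\langle q^3\rangle$ yields

$$\langle q_k(n)^2\rangle\le\frac C{1+k^2}\,e^{-c|n|/(1+k^2)}.\tag{20}$$

For $n=M$ or $M'$ this also holds in the low windows. Indeed $\nu_n(dE)=dE/2\pi$ on the outer bonds, so $q_k(n)\le1$ there.

**Upper bound (2).** By reflection it suffices to treat $\ell<n\le M$. The low windows contribute to $a_n$ at most

$$\min\Big\{1,\ \sqrt2\sum_{k\ \rm low}[q_k(n-1)+q_k(n)]\Big\}.$$

By Eq. (19), the mean square of this quantity is at most $Ce^{-cn}$.

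For the high windows, expand $\sum_{n>\ell}|\sum_kb_n^{I_k}(t)|^2$ as a double sum over $k,l$. By Eq. (9), the terms with $|k-l|\le1$ total at most $C\sum_kk^{-2}\sum_{n\ge\ell}q_k(n)^2$.

For $|k-l|\ge2$, apply Eq. (7) to modes with energies $E\in I_k$ and $\tilde E\in I_l$:

$$\sum_{n=\ell+1}^M\bar u_n\tilde u_n=\frac{J_\ell-J_M}{i(E-\tilde E)},\qquad\Big|\frac1{E-\tilde E}-\frac1{k-l}\Big|\le\frac2{(k-l)^2}.$$

After $E-\tilde E$ is replaced by $k-l$, the mode integrals factorize. They give four sums of the form $\sum_{|k-l|\ge2}\bar x_kx_l/(k-l)$, with $|x_k|\le q_k(\ell)$ or $|x_k|\le q_k(M)$. Hilbert's inequality [16],

$$\Big|\sum_{k\ne l}\frac{\bar x_kx_l}{k-l}\Big|\le\pi\sum_k|x_k|^2,$$

bounds them by $C\sum_k[q_k(\ell)^2+q_k(M)^2]$. The replacement error obeys the same bound because its kernel is summable.

None of these bounds depends on $t$. Averaging them with Eq. (20) gives

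$$\Big\langle\sup_tP_{>\ell}\Big\rangle\le Ce^{-c\ell}+C\sum_{k\ge1}k^{-2}e^{-c\ell/k^2}\le C\ell^{-1/2}.$$

**Emission bound (3).** For any set $G$ of modes, $b^G$ solves Eq. (6) with fields $R_n^G,L_n^G$. Put

$$\mathcal I_G=\int_0^t\big(|R_M^G|^2+|L_{M'}^G|^2\big)\,dt'.$$

The same integral for the outgoing fields of $a$ equals $1-P(t)$. Since $(b^G,a)=\mu_0(G)$ at time zero, Eq. (7) and Cauchy–Schwarz give

$$|(b^G(t),a(t))-\mu_0(G)|\le\sqrt{(1-P)\,\mathcal I_G}.$$

Insert this into $P\ge2\operatorname{Re}(b^G,a)-\|b^G\|^2$ and solve the quadratic inequality:

$$\sqrt{1-P(t)}\le\sqrt{1-\mu_0(G)}+2\sqrt{\mathcal I_G}.\tag{21}$$

The Fejér kernel $\mathcal F_\theta(t)=\theta[1-\cos(t/\theta)]/(\pi t^2)$ is a probability density. For any finite complex measure $m$ it satisfies

$$\int dt\,\mathcal F_\theta(t)\Big|\int e^{-iEt}m(dE)\Big|^2=\theta\int dx\,\big|m([x,x+1/\theta))\big|^2.\tag{22}$$

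Let $G$ consist of the windows with $|k|\le\Lambda$. Since $\mathcal F_1$ is bounded below on $[0,1]$, applying Eq. (22) to each unit time interval gives

$$\mathcal I_G\le C(1+t)\sum_{|k|\le\Lambda}[q_k(M)^2+q_k(M')^2].$$

Choose $\Lambda=c'\sqrt{N/\ln(2+t)}$ with $c'$ small. If $\Lambda<1$, Eq. (3) is trivial. Otherwise half of the exponent in Eq. (20) absorbs the factor $1+t$, so $\langle\mathcal I_G\rangle\le CN^{-1/2}$. Equations (17) and (21) now prove Eq. (3).

**Lower bound (4).** Extend $a(t)$ to negative times by its mode expansion. Then $\overline{a_n(-t)}$ is the amplitude generated by the transposed coupling matrix. Transposition reverses $D$, and reflection restores it. Hence $\langle P\rangle$ and $\langle P_{>\ell}\rangle$ are even in $t$.

For any interval $I$, the bounds $\|b^I\|^2\le\mu_0(I)$ and $|b_n^I|^2\le\mu_0(I)\mu_n(I)$ give

$$\sum_{|n|\le\ell}|b_n^I(0)|^2\le\mu_0(I)\min\Big\{1,\sum_{|n|\le\ell}\mu_n(I)\Big\}.$$

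Use this in Eq. (22) with $\theta\ge1$:

$$\int dt\,\mathcal F_\theta\,(P_{>\ell}+1-P)\ge\mu_0(|E|\ge\Lambda)-\sum_{|n|\le\ell}\int_{|E|\ge\Lambda}\mu_0(dE)\,\mu_n([E-1,E+1]).$$

By Eqs. (9) and (16), each pair of site $n$ and window $k$ contributes at most $Ck^{-4}$ to the mean of the last term. With Eq. (17), the right side has mean at least $c/\Lambda-C\ell/\Lambda^3$. Taking $\Lambda$ to be a large multiple of $\sqrt\ell$ makes this at least $c_1\ell^{-1/2}$, for some $c_1>0$.

Set $\theta=T/B$, with $B$ a large constant. By Eq. (3), the term $1-P$ contributes at most $C\sqrt{\ln T/N}$. By Eq. (2), the part of $P_{>\ell}$ with $|t|>T$ contributes at most $C\ell^{-1/2}/B$. For $B$ large and $N\ge C\ell\ln T$, these total less than $c_1\ell^{-1/2}/2$. Finally $\mathcal F_\theta\le B/(2\pi T)$, which gives Eq. (4). ∎

*Storage time.* Lyapunov exponents are known to govern the narrow resonances of open Anderson chains [17,18]. Theorem 2 is a dynamical counterpart for the emitter array.

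For $\bar w=1/2$ or $1$, the variables $z_{n-1}e^{-2i\phi_n}$ are independent and uniform. Hence the ratios $Y_n=A_{n-1}^2/A_n^2$ of Eq. (11) are independent and identically distributed, and Poisson integration gives

$$\langle Y\rangle=1,\qquad\langle Y\ln Y\rangle=-\langle\ln Y\rangle=2\lambda(E),\qquad\lambda(E)=\frac12\ln\frac{1+E^2}{D^2+E^2}.$$

Here $\lambda$ is the usual random-phase Lyapunov exponent [19].

Let $\mathbb P$ be the joint probability law of the disorder and a mode drawn from $\mu_0$. By Eq. (10), it weights $(E,\alpha,W)$ by

$$\frac{dE}{2\pi}\,\frac{|u_0|^2}{A_0^2}\prod_{n=1}^MY_n.$$

The factor $|u_0|^2/A_0^2$ depends only on $E$ and $z_{-1}e^{-2i\phi_0}$. By Eqs. (8) and (11), its mean is

$$\frac{2-2\kappa^2/(1+E^2)}{D^2+E^2}=\frac2{1+E^2}.$$

Under $\mathbb P$, the energy is therefore standard Cauchy. Given $E$, the $Y_n$ remain independent. The mean of $\ln Y_n$ is $2\lambda$ for $n>0$ and $-2\lambda$ for $n<0$. The law of large numbers gives, in $\mathbb P$-probability,

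$$\frac1N\ln\frac{|u_0|^2}{A_M^2}\to\lambda(E),\qquad\frac1N\ln\frac{|u_0|^2}{A_{M'}^2}\to\lambda(E).\tag{23}$$

Fix $t=e^{\tau N}$ and $\delta>0$. First let $G$ contain the modes with $\max\{A_M^2,A_{M'}^2\}\le e^{-(\tau+\delta)N}|u_0|^2$. Then $\mathcal I_G\le2e^{-\delta N}$, and Eqs. (21) and (23) give

$$\liminf_N\langle P(t)\rangle\ge\mathbb P(\lambda>\tau+\delta).$$

Next let $G$ contain the modes with $|u_0|^2\le e^{(\tau-\delta)N}A_M^2$. By Eq. (10), $b_n^G$ is the Fourier transform of $\int d\alpha\,\mathbf 1_G\,\bar u_0u_n/(2\pi A_M^2)$. Plancherel's theorem and Cauchy–Schwarz give

$$\int dt'\,\|b^G(t')\|^2\le e^{(\tau-\delta)N}\sum_n\mu_n(\mathbb R)=Ne^{(\tau-\delta)N}.$$

Thus $\|b^G(t')\|^2\le Ne^{-\delta N}$ at some $t'\in[0,t]$. Since $P$ is nonincreasing,

$$\sqrt{P(t)}\le\sqrt{1-\mu_0(G)}+\sqrt N\,e^{-\delta N/2}.$$

Equation (23) gives $\limsup_N\langle P(t)\rangle\le\mathbb P(\lambda\ge\tau-\delta)$.

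Letting $\delta\to0$, the limit is $\mathbb P(\lambda>\tau)$. Write $E=\tan\varphi$, with $\varphi$ uniform on $(-\pi/2,\pi/2)$. The condition $\lambda>\tau$ becomes $(1-D^2)\cos^2\varphi>1-e^{-2\tau}$, which proves Eq. (5). ∎

*Discussions.* Equation (4) applies after a time that is independent of $\ell$, so observing the tail does not require exponentially long storage. A uniform nonguided loss $\gamma_{nr}$ multiplies all populations by $e^{-\gamma_{nr}t}$ and leaves the profile unchanged. The tail is carried by detunings of order $\sqrt\ell$ linewidths. In an experiment it can therefore extend only as far as the Markov approximation behind Eq. (1) holds at those detunings.

Our constants are not optimized. They do not locate the crossover at $N=51$, and they do not describe the re-entrance reported in Ref. [5], which Theorem 1 shows to be a finite-size effect. We have not determined the prefactor of the tail or its behavior site by site, and the proofs concern one excitation only.

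In conclusion, any position disorder localizes a single excitation in a long chiral array unless the coupling is unidirectional. The population beyond distance $\ell$ has the universal order $\ell^{-1/2}$. The excitation is retained for times exponential in the array size, and for fully random phases its decay follows Eq. (5).

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] H. Furstenberg, Trans. Am. Math. Soc. **108**, 377 (1963).

[3] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[4] P. Lodahl *et al.*, Nature **541**, 473 (2017).

[5] H. H. Jen, Phys. Rev. A **102**, 043525 (2020); arXiv:2005.09855.

[6] H. H. Jen and J.-S. You, J. Phys. B **54**, 105002 (2021).

[7] I. M. Mirza, J. G. Hoskins, and J. C. Schotland, Phys. Rev. A **96**, 053804 (2017).

[8] G. Fedorovich, D. Kornovan, A. Poddubny, and M. Petrov, arXiv:2012.06886.

[9] G. Tian and X.-Y. Lü, arXiv:2604.03576.

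[10] J. Kraisler, J. Schenker, and J. C. Schotland, arXiv:2407.14109.

[11] D. Damanik and G. Stolz, arXiv:0912.3568.

[12] L. Sanchez-Palencia *et al.*, Phys. Rev. Lett. **98**, 210401 (2007).

[13] P. L. Krapivsky and J. M. Luck, arXiv:1101.2101.

[14] R. Carmona, Duke Math. J. **49**, 191 (1982); B. Simon, Constr. Approx. **23**, 229 (2006).

[15] J. Nash, Am. J. Math. **80**, 931 (1958).

[16] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[17] H. Kunz and B. Shapiro, arXiv:cond-mat/0605030.

[18] F. Klopp, arXiv:1210.1000.

[19] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).
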